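\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\codim}{\operatorname{codim}}

\title{Intersections of maximal linear subspaces in hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a hypersurface of degree $d$ over any field, and let $r$ be the least codimension, in the ambient space, of a linear subspace of $X$. Kazhdan and Polishchuk conjectured that the intersection of all such subspaces has codimension bounded in terms of $r$ and $d$. We prove this conjecture and determine the optimal bound $c(r,d)$ up to a factor of $3$, for all $r$ and $d$. We find its asymptotics when $d/r\to\infty$ and when $d=3$, and show that $c(2,d)=\lfloor (d+2)^2/4\rfloor$ and $c(3,3)=10$.
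\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional vector space over a field $\k$, and let $f$ be a nonzero form (homogeneous polynomial) of degree $d\ge 2$ on $V$. We say that a linear subspace $L\sub V$ lies in the hypersurface $X=(f=0)$ if $f|_L$ is the zero polynomial. The least codimension $r$ of such a subspace in $V$ is the {\it slice rank} of $f$. Set
$$L_f:=\bigcap_{L\sub X,\ \codim L=r}L,$$
and let $c(r,d)$ be the supremum of $\codim L_f$ over all forms of degree $d$ and slice rank $r$, over all fields and in any number of variables.

Kazhdan and Polishchuk conjectured that $c(r,d)$ is always finite \cite[Conjecture B]{KP}. Besides the elementary values $c(1,d)=d$ and $c(r,2)=2r$, they obtained $c(2,d)\le d^2+1$, $c(2,3)=6$ and $c(r,3)=O(r^4)$. For cubics, Polishchuk and Wang \cite{PW} then proved that
\begin{equation}\label{PW-eq}
\binom{r+2}{2}\le c(r,3)\le r^2+\frac{(r+1)^2}{4}+r,\qquad 10\le c(3,3)\le 12.
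\end{equation}
To our knowledge, finiteness was open whenever $r\ge 3$ and $d\ge 4$.

Our main result proves the conjecture with a bound that is optimal up to an absolute constant. For $r,d\ge 1$ set
$$\mu(r,d):=\max_{1\le k\le d}\ k\binom{r+d-k-1}{r-1}.$$
The maximum is attained at $k=\lceil d/r\rceil$, so $\mu(r,d)=\binom{r+d-2}{d-1}$ for $r\ge d$.

\medskip

\noindent
{\bf Theorem A}. {\it For all $r\ge 1$ and $d\ge 2$ one has
$$\mu(r,d)\le c(r,d)<3\mu(r,d).$$
More precisely, let $X$ be any hypersurface of degree $d$ over any field. Then the intersection of all linear subspaces of $X$ that are maximal by inclusion and have codimension $\le r$ in $V$ has codimension at most
\begin{equation}\label{main-eq}
\min\Bigl\{\ \sum_{j=1}^{r}\mu(j,d),\ \ \binom{r+d-2}{d-1}+\sum_{j=1}^{d-1}\mu(j,r)\ \Bigr\}.
\end{equation}
}

\medskip

In the second assertion $r$ need not be the slice rank. When the degree is large compared with the rank, the factor $3$ disappears in the limit.

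\medskip

\noindent
{\bf Theorem B}. {\it (i) One has $c(r,d)/\mu(r,d)\to 1$ as $d/r\to\infty$. In particular, for fixed $r\ge 2$ and $d\to\infty$,
$$c(r,d)\sim\Bigl(1-\frac1r\Bigr)^{r-1}\frac{d^r}{r!}.$$

\noindent
(ii) For every $d\ge 2$ one has $c(2,d)=\lfloor (d+2)^2/4\rfloor$.}

\medskip

For cubics, a separate argument shows that the lower bound in \eqref{PW-eq} is asymptotically correct. We also settle the case of rank $3$, left open in \cite{PW}.

\medskip

\noindent
{\bf Theorem C}. {\it (i) For every $r\ge 1$ one has
$$c(r,3)\le\binom{r+2}{2}+r-1.$$
Hence, $c(r,3)=r^2/2+O(r)$.

\noindent
(ii) One has $c(3,3)=10$.}

\medskip

We do not obtain the exact value of $c(r,d)$ in general. We expect that $c(r,3)=\binom{r+2}{2}$ for all $r$, but have not proved this for $r\ge 4$. For fixed $d\ge 4$ and $r\to\infty$, Theorem A gives
$$1\le \frac{c(r,d)}{r^{d-1}/(d-1)!}\le 1+\Bigl(1-\frac{1}{d-1}\Bigr)^{d-2}+o(1)\le\frac{13}{9}+o(1),$$
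and the leading constant remains undetermined.

The conjecture arose from the problem of constructing a rational linear subspace of $X$ out of the Galois conjugates of a given one. Starting from subspaces of codimension $\le r$, where $r\ge 2$, the recursive procedure of \cite[Theorem D]{KP} produces a subspace of codimension $\le r^{2^{d-1}}$. Our method gives a construction whose bound is polynomial in each of $r$ and $d$ when the other is fixed.

\medskip

\noindent
{\bf Theorem D}. {\it Let $L_1,\ldots,L_s$ be linear subspaces of codimension $\le r$ in $V$, lying in a hypersurface $X$ of degree $d$. Let $F$ be the space of forms of degree $d$ vanishing on all $L_i$. Among the maximal linear subspaces on which $F$ vanishes, take those of codimension $\le r$, and let $L_0$ be their intersection. Then $L_0\sub X$ and
$$\codim L_0\le\sum_{j=1}^r\mu(j,d)<\binom{r+d}{d}.$$
}

\medskip

The subspace $L_0$ depends only on $r$, $d$ and the set $\{L_i\}$. So it descends to the ground field when this set is a Galois orbit.

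Our approach is guided by an analogy with hypergraphs. For coordinate subspaces in the zero set of a monomial ideal, the question becomes that of bounding the union of all minimum transversals of a hypergraph. This problem was studied in \cite{SP}, \cite{GLT}, and solved up to a constant factor by Tuza \cite{Tuza}, using the set-pair inequality of Bollob\'as \cite{Bol}. From these works we take the set systems behind our examples, and the idea of repeatedly passing to irredundant subfamilies. The analog of the equality $c(r,3)=\binom{r+2}{2}$ is the Szemer\'edi--Petruska conjecture, which K\'ezdy and Lehel proved up to $O(r^{5/3})$ (see \cite{KL}).

To treat arbitrary subspaces, we prove in Section \ref{Bol-sec} a version of the Bollob\'as inequality for pairs consisting of a subspace and a form. Its proof uses general position as in Lov\'asz \cite{Lov}, and follows the density argument given by Scott and Wilmer \cite{SW} for the exterior algebra. Theorems A, B and D are proved in Section \ref{general-sec}, and Theorem C in Section \ref{cubic-sec}. For related finiteness results on slice rank decompositions of tensors, see Karam \cite{Karam}.

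\section{A Bollob\'as inequality for linear ideals}\label{Bol-sec}

\subsection{Notation and elementary remarks}

For a subspace $P\sub V^*$ we denote by $P^\perp\sub V$ its annihilator, and by $(P)\sub S(V^*)$ the prime ideal it generates. Thus, $g\in(P)$ means that $g|_{P^\perp}=0$.

Given a subspace $W\sub V^*$ and a basis $y_1,\ldots,y_m$ of a complement to $W$, every polynomial has a unique {\it expansion along $W$},
$$g=\sum_\alpha g_\alpha y^\alpha,\qquad g_\alpha\in S(W).$$
We will often use the following two facts:
\begin{align}
&\text{if } P\sub W, \text{ then } g\in(P)\iff g_\alpha\in(P)\text{ for all }\alpha;\label{coef-eq}\\
&\text{if } g\in S(W), \text{ then } g\in(P)\iff g\in(P\cap W).\label{cap-eq}
\end{align}
The first is clear, and the second holds because $S(W/P\cap W)\to S(V^*/P)$ is injective.

For a set $F$ of forms, let $\MM_r(F)$ denote the set of subspaces $P\sub V^*$ that are minimal by inclusion subject to $F\sub(P)$ and have dimension $\le r$. By \eqref{cap-eq}, this set does not change if we add new variables, so we may assume $\dim V$ to be as large as we need. If $f$ has slice rank $r$, we write $\PP_f=\MM_r(f)$, so that $\codim L_f=\dim\sum_{P\in\PP_f}P$.

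A {\it general} subspace will always mean a general subspace of $V\otimes\ov{\k}$. We use such subspaces only to estimate ranks of linear maps, which do not change under field extension. Minimality of a subspace $P$ is used only over $\k$.

\subsection{Restriction to a general subspace}

\begin{lemma}\label{general-lem}
Let $1\le k\le N\le\dim V$, let $M\sub V$ be a subspace of codimension $\le N-k$, and let $F\sub S^e(V^*)$ be a subspace with $\dim F|_M\ge k$. Then $\dim F|_{M\cap U}\ge k$ for a general subspace $U$ of dimension $N$.
\end{lemma}

\begin{proof}
The subspaces $U$ with $U+M=V$ form a dense open subset of the Grassmannian. The morphism $U\mapsto M\cap U$ maps this subset onto the Grassmannian of subspaces $M'\sub M$ of dimension $N-\codim M\ge k$. The condition $\dim F|_{M'}\ge k$ is open. It holds whenever $M'$ contains $k$ points imposing independent conditions on $F$, and such points exist in $M\otimes\ov{\k}$.
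\end{proof}

For a subspace $F\sub S^e(V^*)$ and $1\le N\le\dim V$, set
$$\delta_N(F):=\dim F|_U\Big/\binom{N+e-1}{e}\in[0,1],$$
where $U$ is general of dimension $N$. The next lemma consists of weak forms of Macaulay's growth theorem and of Green's restriction theorem \cite{Green}. We include the proofs, the second of which follows Green's argument.

\begin{lemma}\label{density-lem}
(i) One has $\delta_N(V^*\cdot F)\ge\delta_N(F)$.

\noindent
(ii) For $N\ge 2$ one has $\delta_{N-1}(F)\ge\delta_N(F)$.
\end{lemma}

\begin{proof}
(i) We can assume that $\dim V=N$. Fix a monomial order. If $x^\alpha$ is the leading monomial of an element of $F$, then each $x_ix^\alpha$ is the leading monomial of an element of $V^*\cdot F$. Give the pair $(x^\alpha,x_ix^\alpha)$ the weight $\alpha_i+1$. The pairs with a given first entry have total weight $N+e$, and those with a given second entry have total weight $\le e+1$. Hence, $(e+1)\dim(V^*\cdot F)\ge(N+e)\dim F$, as required.

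\noindent
(ii) We use induction on $e$, the case $e=0$ being trivial. Let $e\ge 1$. Set $b_N=\dim F|_U$ for general $U$ of dimension $N$, so that $b_0=0$, and set
$$a_N=(b_N-b_{N-1})\Big/\binom{N+e-2}{e-1}.$$
For a nonzero $u\in U^*$ let $G(U,u)=\{g\in S^{e-1}(U^*)\mid ug\in F|_U\}$. This space is isomorphic to the kernel of the restriction of $F|_U$ to the hyperplane $u=0$. So it has dimension $b_N-b_{N-1}$ for a general pair $(U,u)$.

Now let $N\ge 2$, and take a general triple $(U,u,U')$, where $U'\sub U$ is a hyperplane. Then the pair $(U',u|_{U'})$ is also general, and
$$G(U,u)|_{U'}\sub G(U',u|_{U'}).$$
The induction hypothesis, applied to $G(U,u)$, gives $a_{N-1}\ge a_N$. Finally, $\delta_N(F)$ is the average of $a_1,\ldots,a_N$, where $a_i$ has weight $\binom{i+e-2}{e-1}$. Hence, it is non-increasing in $N$.
\end{proof}

\subsection{The inequality}

\begin{prop}\label{Bol-prop}
Let $Q_1,\ldots,Q_m\sub V^*$ be subspaces of dimensions $s_i$, and let $g_1,\ldots,g_m$ be forms of degrees $e_i$, such that $g_i\in(Q_j)$ if and only if $i\ne j$. Assume that either all $s_i$ are equal or all $e_i$ are equal. Then
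$$\sum_{i=1}^m\binom{s_i+e_i}{e_i}^{-1}\le 1.$$
\end{prop}

\begin{proof}
Let $T(s,e)=\{i\mid s_i=s,\ e_i=e\}$. Suppose that a subspace $F\sub S^e(V^*)$ is contained in $(Q_i)$ for all $i\in T(s,e)$. Then
\begin{equation}\label{increment-eq}
\delta_{s+1}\bigl(F+\lan g_i\mid i\in T(s,e)\ran\bigr)=\delta_{s+1}(F)+|T(s,e)|\binom{s+e}{e}^{-1}.
\end{equation}
Indeed, let $U$ be general of dimension $s+1$, and let $i\in T(s,e)$. By Lemma \ref{general-lem}, the form $g_i$ is nonzero on $Q_i^\perp\cap U$, whereas $F$ and all the other $g_j$ vanish there. So these $g_i|_U$ are linearly independent modulo $F|_U$.

If all $s_i$ are equal to $s$, let $F_e$ be the component of degree $e$ of the ideal $(g_1,\ldots,g_m)$, with $F_{-1}=0$. Applying \eqref{increment-eq} to $F=V^*\cdot F_{e-1}$ and using Lemma \ref{density-lem}(i), we get
$$\delta_{s+1}(F_e)\ge\delta_{s+1}(F_{e-1})+|T(s,e)|\binom{s+e}{e}^{-1},$$
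where $\delta_{s+1}(F_{-1})=0$. It remains to sum over $e$.

If all $e_i$ are equal to $e$, let $G_s=\lan g_i\mid s_i\ge s\ran$. Applying \eqref{increment-eq} to $F=G_{s+1}$ and using Lemma \ref{density-lem}(ii), we get
$$\delta_{s+1}(G_s)\ge\delta_{s+2}(G_{s+1})+|T(s,e)|\binom{s+e}{e}^{-1}.$$
It remains to sum over $0\le s\le\max s_i$.
\end{proof}

\section{Hypersurfaces of arbitrary degree}\label{general-sec}

\subsection{Examples}

The following polynomials include the two families considered in \cite{KP} and \cite{PW}, which correspond to $r=2$ and to $(d,k)=(3,1)$.

\begin{prop}\label{lower-prop}
Let $1\le k\le d-1$ and $t=r+d-k-1$. Over any field, the form
$$f=\sum_{S\sub[1,t],\ |S|=d-k}\ \prod_{i\in S}x_i\cdot\prod_{j=1}^k y_{S,j}$$
has slice rank $r$, and $\codim L_f=k\binom{t}{r-1}+t$.
\end{prop}

\begin{proof}
Suppose that $f\in(P)$ for some $P$ of dimension $r-1$. Over $\ov{\k}$, such subspaces form a projective variety. It is acted on by the torus of diagonal transformations fixing every monomial of $f$. In this torus the variables $x_i$ and $y_{S,j}$, $j\ge 2$, are rescaled independently, and this determines the action on $y_{S,1}$. In particular, all the variables have distinct weights. By the Borel fixed point theorem, we can therefore assume that $P$ is spanned by variables.

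Let $a\le r-1$ be the number of the $x_i$ in $P$. The number of monomials of $f$ involving none of them is
$$\binom{t-a}{d-k}\ge t-a-(d-k)+1=r-a.$$
Each of these monomials must have one of its own $y$-variables in $P$. So $\dim P\ge r$, a contradiction.

On the other hand, $f$ lies in the ideal generated by any $r$ of the $x_i$ (note that $t\ge r$). It also lies in the ideal generated by $y_{S,j}$ and the $r-1$ variables $x_i$, $i\notin S$. Thus, the slice rank is $r$, and every variable belongs to some $P\in\PP_f$.
\end{proof}

\subsection{Separated collections and the first upper bound}

\begin{definition}
A collection of subspaces $P_1,\ldots,P_m\sub V^*$ is {\it irredundant} if none of them is contained in the sum of the others. It is {\it $e$-separated} if for every $i$ there is a form of degree $\le e$ that lies in $(P_j)$ for all $j\ne i$, but not in $(P_i)$.
\end{definition}

Every collection has an irredundant subcollection with the same sum. A subcollection of an $e$-separated collection is $e$-separated.

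\begin{lemma}\label{separated-lem}
Let $F$ be a set of forms of degree $d$. Then every irredundant collection $P_1,\ldots,P_m\in\MM_r(F)$ is $(d-1)$-separated.
\end{lemma}

\begin{proof}
Fix $i$ and set $W=\sum_{j\ne i}P_j$. Since $P_i\cap W\ne P_i$ and $P_i$ is minimal, there is $f\in F$ with $f\notin(P_i\cap W)$. Expand $f$ along $W$. By \eqref{cap-eq}, some coefficient $f_\alpha$ is not in $(P_i)$. Since $f\in(P_i)$, this cannot happen for $\alpha=0$ alone, so we can take $\alpha\ne 0$. Then $\deg f_\alpha\le d-1$, and $f_\alpha\in(P_j)$ for $j\ne i$ by \eqref{coef-eq}.
\end{proof}

The next lemma lowers the dimension of the subspaces by one.

\begin{lemma}\label{reduction-lem}
Let $P_1,\ldots,P_m$ be an irredundant $(d-1)$-separated collection of subspaces of dimension $r$. Then there exist distinct subspaces $Q_1,\ldots,Q_t$ of dimension $r-1$, a surjection $\pi:[1,m]\to[1,t]$ with fibers of sizes $k_1,\ldots,k_t$, and linear forms $y_1,\ldots,y_m$, with the following properties.

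\noindent
(i) One has $P_i=Q_{\pi(i)}\oplus\lan y_i\ran$, and the $y_i$ are linearly independent modulo $\sum Q_a$. In particular, $\dim\sum P_i=m+\dim\sum Q_a$.

\noindent
(ii) There are forms $h_a$ of degree $\le d-k_a$ such that $h_a\in(Q_b)$ if and only if $a\ne b$.

\noindent
(iii) One has $m\le\mu(r,d)$.

\noindent
(iv) If $r=2$ then $k_a\le d-t+1$ for every $a$.
\end{lemma}

\begin{proof}
(i) By irredundancy, we can choose $v_i\in V$ annihilated by all $P_j$ with $j\ne i$, and $y_i\in P_i$ with $y_i(v_i)=1$. Let $W\sub V^*$ be the annihilator of $v_1,\ldots,v_m$. Then
$$V^*=W\oplus\lan y_1\ran\oplus\ldots\oplus\lan y_m\ran,\qquad P_i=(P_i\cap W)\oplus\lan y_i\ran.$$
Let $Q_1,\ldots,Q_t$ be the distinct subspaces among the $P_i\cap W$, and define $\pi$ by $Q_{\pi(i)}=P_i\cap W$.

\noindent
(ii) In terms of the expansion along $W$ we have
\begin{equation}\label{normal-eq}
g\in(P_j)\iff g_\alpha\in(Q_{\pi(j)})\text{ for all $\alpha$ with }\alpha_j=0.
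\end{equation}
Fix $a$, pick $i\in\pi^{-1}(a)$, and let $g$ be a form of degree $\le d-1$ lying in $(P_j)$ exactly for $j\ne i$. Choose $\alpha$ with $g_\alpha\notin(Q_a)$, and set
$$E=\{b\ne a\mid g_\alpha\notin(Q_b)\}.$$
By \eqref{normal-eq}, we have $\alpha_j>0$ for every $j\ne i$ with $\pi(j)\in E\cup\{a\}$. Hence, $|\alpha|\ge k_a-1+|E|$. For each $b\in E$ choose $l_b\in Q_b\setminus Q_a$. Then $h_a=g_\alpha\prod_{b\in E}l_b$ has degree $\le d-k_a$ and lies in $(Q_b)$ for all $b\ne a$. It does not lie in $(Q_a)$, since this ideal is prime.

\noindent
(iii) By the definition of $\mu$, part (ii) and Proposition \ref{Bol-prop},
$$m=\sum_a k_a\le\mu(r,d)\sum_a\binom{r+d-k_a-1}{r-1}^{-1}\le\mu(r,d).$$

\noindent
(iv) In this case $h_a$ is divisible by $t-1$ pairwise non-proportional linear forms, so $t-1\le d-k_a$.
\end{proof}

\begin{prop}\label{first-prop}
For any set $F$ of forms of degree $d$ one has
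$$\dim\sum_{P\in\MM_r(F)}P\le\sum_{j=1}^r\mu(j,d).$$
\end{prop}

\begin{proof}
By Lemma \ref{separated-lem}, it is enough to prove this bound for the sum of any $(d-1)$-separated collection $P_1,\ldots,P_m$ with $\dim P_i\le r$. We use induction on $r$, the case $r=0$ being trivial.

Adding to each $P_i$ its own new variables keeps the collection $(d-1)$-separated, by \eqref{cap-eq}. So we can assume that $\dim P_i=r$ for all $i$. We can also assume that the collection is irredundant. Then Lemma \ref{reduction-lem} gives $\dim\sum P_i\le\mu(r,d)+\dim\sum Q_a$, where the $Q_a$ form a $(d-1)$-separated collection of subspaces of dimension $r-1$. The induction hypothesis finishes the proof.
\end{proof}

\subsection{The second upper bound}

For fixed $d$, the bound of Proposition \ref{first-prop} has order $r^d$. For a single form we can save a factor of order $r$.

\begin{prop}\label{second-prop}
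For a nonzero form $f$ of degree $d\ge 2$ one has
$$\dim\sum_{P\in\MM_r(f)}P\le\binom{r+d-2}{d-1}+\sum_{j=1}^{d-1}\mu(j,r).$$
\end{prop}

\begin{proof}
For a subspace $W\sub V^*$, let $I(W)$ be the intersection of the ideals $(P)$ over all $P\in\MM_r(f)$ contained in $W$. If there are no such $P$, it is the unit ideal. Set $I=I(V^*)\sub I(W)$. Let us call $W$ {\it $e$-complete} if $I(W)$ and $I$ coincide in degrees $\le e$. The zero subspace is $(-1)$-complete.

\medskip

\noindent
{\bf Step 1}. For $e\ge 0$, every $(e-1)$-complete subspace $W$ is contained in an $e$-complete subspace $W'$ with $\dim W'/W\le\mu(e+1,r)$.

Set $F=I(W)\cap S^e(W)$. If $g\in I(W)_e$, then by \eqref{coef-eq} all the coefficients $g_\alpha$ of its expansion along $W$ lie in $I(W)$. Those with $\alpha\ne 0$ have degree $<e$, so they lie in $I$. Therefore, $I(W)_e=F+I_e$. Choose a minimal collection $P_1,\ldots,P_m\in\MM_r(f)$ such that
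$$F\cap(P_1)\cap\ldots\cap(P_m)=F\cap I.$$
Then $W'=W+\sum P_i$ is $e$-complete, since $I(W')_e\sub(F+I_e)\cap\bigcap_i(P_i)=I_e$.

By minimality of the collection, there are $g_i\in F$ such that $g_i\in(P_j)$ if and only if $i\ne j$. By \eqref{cap-eq}, the same holds with $P_j$ replaced by $Q_j=P_j\cap W$. Set $k_i=\dim P_i/Q_i$. Then $\dim Q_i\le r-k_i$, and $k_i\ge 1$ because $g_i\in I(W)\setminus(P_i)$. Now Proposition \ref{Bol-prop} gives
$$\dim W'/W\le\sum_i k_i\le\mu(e+1,r)\sum_i\binom{r-k_i+e}{e}^{-1}\le\mu(e+1,r).$$

\medskip

\noindent
{\bf Step 2}. Applying Step 1 for $e=0,\ldots,d-2$, we obtain a $(d-2)$-complete subspace $W$ with $\dim W\le\sum_{j=1}^{d-1}\mu(j,r)$. Expand $f$ along $W$:
$$f=f_0+\sum_j y_jf_j+\sum_{|\alpha|\ge 2}f_\alpha y^\alpha.$$
The coefficients in the last sum lie in $I(W)$ and have degree $\le d-2$, so they lie in $I$. Set $A=W^\perp$, and for $v\in A$ set $g_v=\sum_j y_j(v)f_j\in S^{d-1}(W)$.

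Let $P\in\MM_r(f)$, $L=P^\perp$ and $M=L+A$. Elements of $S(W)$ are invariant under translations by $A$, and both $f$ and $I$ vanish on $L$. Hence, we have the identity
$$f(x+\lambda v)=\lambda g_v(x)$$
of polynomials in $x\in L$ and $\lambda$. Since $L$ is a maximal subspace on which $f$ vanishes, it follows that $g_v|_L=0$ if and only if $v\in L$. Also, $g_v|_L=0$ is equivalent to $g_v|_M=0$. Thus, the linear map $v\mapsto g_v|_M$ on $A$ has kernel $A\cap L$ and rank $k=\dim M/L$.

\medskip

\noindent
{\bf Step 3}. We have $\codim M\le r-k$. By Lemma \ref{general-lem}, for a general subspace $U$ of dimension $r$ the map $v\mapsto g_v|_{M\cap U}$ still has rank $k$. Hence, $g_v|_U=0$ implies $v\in L$.

The intersection of the subspaces $P^\perp$, $P\in\MM_r(f)$, is the intersection of finitely many of them, and we can use the same $U$ for these. So, after extension of scalars, this intersection contains the kernel of the map
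$$A\to S^{d-1}(U^*),\qquad v\mapsto g_v|_U.$$
This kernel has codimension at most $\dim W+\binom{r+d-2}{d-1}$ in $V$.
\end{proof}

\subsection{Proofs of Theorems A, B and D}

The numbers $\binom{j+d-k-1}{j-1}$ do not increase with $k$, and their sum over $1\le k\le d$ equals $\binom{j+d-1}{j}$. Hence, $\mu(j,d)\le\binom{j+d-1}{j}$, and so
\begin{equation}\label{sum-eq}
\sum_{j=1}^{n}\mu(j,d)<\binom{n+d}{d}\qquad(n\ge 0).
\end{equation}

\begin{proof}[Proof of Theorem A]
Propositions \ref{first-prop} and \ref{second-prop} give the bound \eqref{main-eq}. Set $b=\binom{r+d-2}{r-1}$, so that $b\le\mu(r,d)$. If $r\le d$, then by \eqref{sum-eq} the first entry of \eqref{main-eq} is less than
$$\mu(r,d)+\binom{r+d-1}{d}=\mu(r,d)+\frac{r+d-1}{d}\,b.$$
If $r\ge d$, then the second entry is less than
$$b+\binom{r+d-1}{r}=b+\frac{r+d-1}{r}\,b.$$
In both cases we get
\begin{equation}\label{error-eq}
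c(r,d)<\mu(r,d)+2b\le 3\mu(r,d).
\end{equation}

By Proposition \ref{lower-prop}, $c(r,d)$ exceeds every term with $k\le d-1$ in the definition of $\mu(r,d)$. The term with $k=d$ equals $d$, and the same proposition with $k=d-1$ gives $c(r,d)\ge dr\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) For every fixed $k$, as $d/r\to\infty$,
$$\frac{\mu(r,d)}{b}\ge k\prod_{i=1}^{k-1}\frac{d-i}{r+d-1-i}\longrightarrow k.$$
Thus, $b=o(\mu(r,d))$, and the first assertion follows from \eqref{error-eq}. For fixed $r$ we have
$$\mu(r,d)=\max_{1\le k\le d}\frac{k(d-k)^{r-1}}{(r-1)!}+O(d^{r-1}),$$
and the maximum of $k(d-k)^{r-1}$ on the interval $[0,d]$ is attained at $k=d/r$.

\noindent
(ii) Let $f$ have slice rank $2$. Choose an irredundant subcollection of $\PP_f$ with the same sum. By Lemma \ref{separated-lem} and Lemma \ref{reduction-lem}(i),(iv), for some $t$ we have
$$\codim L_f\le t(d-t+1)+t=t(d+2-t)\le\lfloor(d+2)^2/4\rfloor.$$
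Proposition \ref{lower-prop} with $k=\lfloor d/2\rfloor$ shows that this value is attained.
\end{proof}

\begin{proof}[Proof of Theorem D]
The set $\MM_r(F)$ is nonempty, and $L_0$ is the annihilator of the sum of its elements. Hence, $F$ vanishes on $L_0$. The equation of $X$ belongs to $F$, so $L_0\sub X$. The estimate follows from Proposition \ref{first-prop} and \eqref{sum-eq}.
\end{proof}

\section{Cubic hypersurfaces}\label{cubic-sec}

\subsection{Proof of Theorem C(i)}

The upper bounds above use only maximality by inclusion. We now use minimality of the codimension, through an exchange argument modeled on Hajnal's lemma on maximum cliques in a graph \cite{Hajnal}. Since $2r+\binom{r+1}{2}=\binom{r+2}{2}+r-1$, it suffices to prove the following.

\begin{theorem}\label{cubic-thm}
For a cubic $f$ of slice rank $r$ one has
$$\dim\sum_{P\in\PP_f}P+\dim\bigcap_{P\in\PP_f}P\le 2r+\binom{r+1}{2}.$$
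\end{theorem}

\begin{proof}
Choose $P_1,\ldots,P_s\in\PP_f$ with the same sum and the same intersection as the whole of $\PP_f$. Set
$$W_i=P_1+\ldots+P_i,\qquad C_i=P_1\cap\ldots\cap P_i,\qquad J_i=\{\partial_vf\mid v\in W_i^\perp\}.$$
Thus, $J_1\supset\ldots\supset J_s$ are spaces of quadrics. For $i<s$ set
$$\kappa_i=\dim W_{i+1}/W_i-\dim C_i/C_{i+1}.$$
We will show that for a general subspace $U$ of dimension $r$,
\begin{equation}\label{drop-eq}
\kappa_i\le\dim J_i|_U-\dim J_{i+1}|_U.
\end{equation}
Summing over $i$ then gives $\dim W_s+\dim C_s-2r\le\dim S^2(U^*)=\binom{r+1}{2}$, as required.

Fix $i$. We can assume that $\kappa_i\ge 1$. Set
$$A=W_i^\perp\sub B=C_i^\perp,\qquad L=P_{i+1}^\perp,\qquad M=A+(L\cap B).$$
We have $\dim A/(A\cap L)=\dim W_{i+1}/W_i$ and $\dim L/(L\cap B)=\dim C_i/C_{i+1}$. Therefore,
$$\codim M=r-\kappa_i.$$

\medskip

\noindent
{\bf Step 1}. Expand $f$ along $W_i$. By \eqref{coef-eq}, the coefficients of degree $0$ vanish, and those of degree $1$ lie in $C_i$. So modulo $(C_i)$ we have $f\equiv f_0+\sum_j y_jf_j$, with $f_0,f_j\in S(W_i)$. Hence, for $v,v'\in A$, the following are identities of polynomials in $x\in B$:
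\begin{equation}\label{linear-eq}
f(x+v)=f(x)+\partial_vf(x),\qquad \partial_vf(x+v')=\partial_vf(x).
\end{equation}

\medskip

\noindent
{\bf Step 2}. We claim that $J_{i+1}|_M=0$. Let $v\in W_{i+1}^\perp=A\cap L$. Since $f|_L=0$, the quadric $\partial_vf$ vanishes on $L$, and in particular on $L\cap B$. By the second identity in \eqref{linear-eq}, it vanishes on $M$.

\medskip

\noindent
{\bf Step 3}. We claim that $\dim J_i|_M\ge\kappa_i$. Let $K\sub A$ be the kernel of the map $v\mapsto(\partial_vf)|_M$. By the first identity in \eqref{linear-eq}, $f$ vanishes on $K+(L\cap B)$. This subspace has codimension at most $\dim A/K=\dim J_i|_M$ in $M$. Since $f$ has slice rank $r$, we get
$$r\le r-\kappa_i+\dim J_i|_M,$$
which is our claim.

\medskip

By Step 3 and Lemma \ref{general-lem}, the restriction map $J_i|_U\to J_i|_{M\cap U}$ has rank $\ge\kappa_i$. By Step 2, its kernel contains $J_{i+1}|_U$. This proves \eqref{drop-eq}.
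\end{proof}

\subsection{Cubics of slice rank $3$}

\begin{proof}[Proof of Theorem C(ii)]
The lower bound is the case $r=d=3$, $k=1$ of Proposition \ref{lower-prop}. For the upper bound, let $f$ be a cubic of slice rank $3$. Apply Lemmas \ref{separated-lem} and \ref{reduction-lem} to an irredundant subcollection of $\PP_f$ with the same sum. We get distinct $2$-dimensional subspaces $Q_1,\ldots,Q_t$, multiplicities $k_a$, and forms $h_a$ of degree $\le 3-k_a$ as in Lemma \ref{reduction-lem}(ii). Moreover,
$$\codim L_f=m+n,\qquad m=\sum_a k_a\le\mu(3,3)=6,\qquad n=\dim\sum_a Q_a.$$
So we can assume that $n\ge 5$. Then $t\ge 3$, so no $h_a$ is constant and $k_a\le 2$. If $k_a=2$ then $h_a$ is linear. Hence,
\begin{equation}\label{mult-eq}
k_a=1\quad\text{whenever}\quad\bigcap_{b\ne a}Q_b=0.
\end{equation}

Renumber the $Q_a$ so that $Q_1,\ldots,Q_s$ is an irredundant subcollection with the same sum. It is $2$-separated, so Lemma \ref{reduction-lem} applies again. We get $Q_a=\lan x_{\pi(a)},u_a\ran$ for $a\le s$, where $x_1,\ldots,x_p$ are pairwise non-proportional, the $u_a$ are linearly independent modulo $\lan x_1,\ldots,x_p\ran$, and each $x_j$ occurs at least once and at most $4-p$ times. Thus $p\le 3$. If $p=1$ then $n\le 4$, so two cases remain.

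\medskip

\noindent
{\bf Case $p=3$}. Then $s=3$, and we can take $Q_a=\lan x_a,u_a\ran$. By \eqref{normal-eq}, in any element of $(Q_1)\cap(Q_2)\cap(Q_3)$ the coefficient of $u^\alpha$ is divisible by all $x_a$ with $\alpha_a=0$. So this ideal contains no nonzero forms of degree $\le 2$. If $t\ge 4$, it would contain $h_4$; hence, $t=3$. The $Q_a$ have zero pairwise intersections, so $m=3$ by \eqref{mult-eq}. Therefore, $m+n\le 9$.

\medskip

\noindent
{\bf Case $p=2$}. Then $n=s+2$ with $s\in\{3,4\}$. We can take
$$Q_1=\lan x_1,u_1\ran,\qquad Q_2=\lan x_1,u_2\ran,\qquad Q_3=\lan x_2,u_3\ran,$$
and $Q_4=\lan x_2,u_4\ran$ if $s=4$. The forms of degree $\le 2$ in
$$(Q_1)\cap(Q_2)\cap(Q_3)=(x_1,u_1u_2)\cdot(x_2,u_3)$$
are the elements of $x_1Q_3$. The forms $h_a$ with $a\ge 4$ lie in this space and are linearly independent. It follows that $t\le 5$, and that $x_1\notin Q_a$ for $a\ge 4$. By \eqref{mult-eq}, all $k_a$ equal $1$, except possibly for $k_3$ when $t=3$. So $m\le 4$ if $t\le 4$, and $m=5$ if $t=5$. This gives $m+n\le 10$, unless $s=4$ and $t=5$.

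Suppose that $s=4$ and $t=5$. Then $h_4=x_1l$ with $l\in Q_3$, and $l\notin\lan x_2\ran$ because $h_4\notin(Q_4)$. Since $h_4\in(Q_5)$ and $x_1\notin Q_5$, we get $l\in Q_5$. Thus, the image of $Q_5$ in $V^*/\lan x_1,x_2\ran$ contains the class of $u_3$. By the symmetry of the configuration $Q_1,\ldots,Q_4$, it contains the classes of all of $u_1,\ldots,u_4$. This contradicts $\dim Q_5=2$.
\end{proof}

\end{document}
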